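# Burst or Hotspot: Scaling Laws for the Aftermath of a Weak Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the aftermath of the weak collapse of a spherically symmetric Bose–Einstein condensate, described by the cubic-quintic nonlinear Schrödinger equation. We prove that for weak three-body loss there are only two outcomes at each large momentum scale $k$. Either a burst of at least of order $1/(|a|k)$ atoms is ejected, where $a$ is the scattering length, or the wave follows one universal self-similar hotspot. We construct this hotspot and show that it draws in a number of atoms $\propto\sqrt t/|a|$. Unlike Zakharov's law for the recombination loss, neither law vanishes with the recombination rate.

---

A collapsing wave reaches the limit of its own description in finite time, and some small-scale process must then take over. A central question is whether the effect of the singularity disappears as that process is made weaker, or leaves a finite trace, as a shock does at vanishing viscosity.

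For the 3D cubic nonlinear Schrödinger equation [1,2], the approach to the singularity is well characterized. Weak collapse [3] is self-similar, concentrates a vanishing part of the wave, and leaves behind a $1/r^2$ density tail. Its profile has been constructed rigorously [4], as have finite-mass solutions that converge to it [5]. The aftermath has been studied by formal asymptotics and numerics, which suggested both a hotspot fed by a sustained flux [6–10] and trains of secondary collapses [7,11].

Attractive condensates realize this problem, with three-body recombination as the small-scale process. Experiments have seen bursts of energetic atoms [12] and isolated weak collapses [13]. In simulations, Morris *et al.* [14] found that the loss up to the density peak obeys Zakharov's law and is followed by a hotspot stage, which they described by an empirical scaling. They extrapolated that the total single-collapse loss again obeys Zakharov's law, and so vanishes with the recombination rate. Later work explored how the hotspot depends on elastic three-body interactions [15], and simulations of a related 1D model also indicate that an isolated collapse has a vanishing effect [16].

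In this Letter, we determine the scaling laws of the aftermath analytically. We construct the hotspot that continues a weak collapse and prove that its inward flux is strictly positive. We then prove that it is the only continuation that emits no radiation, so a condensate that does not form it must eject a burst of fast atoms. The proof needs no assumption about the dynamics in the core, and allows any number of secondary collapses and either sign of the elastic three-body term.

In the dimensionless units of Ref. [14], the condensate obeys

$$
i\partial_t\psi=-\nabla^2\psi+\alpha|\psi|^2\psi+(\kappa-i\eta)|\psi|^4\psi, \tag{1}
$$

with $\alpha<0$, $\eta>0$, and a fixed ratio $\theta=\kappa/\eta$. We consider spherically symmetric solutions in free space that are continuous in $H^1$ on the time interval in question (see [17] for global existence at $\kappa=0$). Zakharov's law for the fraction of recombined atoms is

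$$
\Delta N\propto \eta^{1/2}/\alpha^2. \tag{2}
$$

With $u=|\alpha|^{1/2}r\psi$ and $\epsilon=\eta/\alpha^2$, Eq. (1) becomes

$$
i\partial_tu+\partial_r^2u=F(u)\equiv-\frac{|u|^2u}{r^2}+\epsilon(\theta-i)\frac{|u|^4u}{r^4}. \tag{3}
$$

The atom fraction is $N=4\pi\|u\|^2/|\alpha|$, where $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

We call a solution with $\eta=0$ a *weak collapse* if, as $t$ approaches the singular time $t_{\rm s}$, it converges in $L^2$ to

$$
u_*(r)=b\,r^{-i\beta}+g(r),\qquad b,\beta>0,\quad g(0)=0,\quad g'\in L^2 . \tag{4}
$$

The first term is the tail, and $\beta>0$ means that its current points inward. The profile of Ref. [4] has $\beta\approx1/0.917$. The $H^1$ solutions of Ref. [5] converge in $L^2$, and their difference from the self-similar solution converges in $\dot H^1$; in spherical symmetry this is Eq. (4). Since $g$ is bounded and $|g|\le\|g'\|\sqrt r$, there is a macroscopic length $\ell$ with

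$$
\|g'\|^2\le1/\ell,\qquad |g(r)|\le (r/\ell)^{1/8}. \tag{5}
$$

We first look for a self-similar continuation of the tail, $u_{\rm h}=t^{-i\beta/2}f(y)$ with $y=r/\sqrt t$. For $\epsilon=0$ this requires

$$
f''-\frac{iy}{2}f'+\Big(\frac\beta2+\frac{\rho}{y^2}\Big)f=0,\qquad \rho=|f|^2 . \tag{6}
$$

**Theorem 1 (hotspot).** *For all $b,\beta>0$, Eq. (6) has a bounded solution on $y>0$ with $f=y^{-i\beta}[b+O(y^{-2})]$ at infinity. Its current points inward everywhere, $\rho\sim1/[2\ln(1/y)]$ as $y\to0$, and*

$$
\int_0^\infty\big(b^2-|u_{\rm h}|^2\big)\,dr=\gamma\sqrt t,\qquad \gamma=\gamma(b,\beta)>0 . \tag{7}
$$

Hotspots with this logarithmic core were proposed in Refs. [6–10]. What we need, and prove here, is that $\gamma$ cannot vanish.

*Proof.* The solution and its asymptotics at both ends are obtained in Sec. I of the Supplemental Material. For the inward current $G=-\mathrm{Im}(\bar ff')$, Eq. (6) gives $G'=-y\rho'/4$ and $(|f'|^2)'=-(\beta/2+\rho/y^2)\rho'$. Therefore

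$$
\Sigma=\Big(\frac{2\beta}{y}+\frac{4\rho}{y^3}\Big)G+\frac{8G^2}{y^4}-|f'|^2
\quad\text{obeys}\quad
\Sigma'=-\Big(\frac{2\beta}{y^2}+\frac{12\rho}{y^4}+\frac{32G}{y^5}\Big)G . \tag{8}
$$

At infinity $G\sim\beta b^2/y>0$ and $\Sigma\to0$. If $G$ had a largest zero $y_0$, Eq. (8) would give $\Sigma(y_0)>0$, whereas $\Sigma(y_0)=-|f'(y_0)|^2\le0$. Hence $G>0$ everywhere.

Next, $J=G+y\rho/4$ satisfies $J'=\rho/4$ and $(J/y)'=-G/y^2<0$, and $J-b^2y/4\to0$ at infinity. Thus $J>b^2y/4$, which means

$$
4J(0)>\int_0^y(b^2-\rho)\,dy'\quad\text{for all }y>0,
$$

with equality in the limit $y\to\infty$. Since $\rho\to0$ at the origin, the integral is positive for small $y$. Hence $\gamma=4J(0)=4G(0)>0$. ∎

We now return to $\eta>0$. Let $\Delta N(t)=N(0)-N(t)$, and let $N_{>p}(t)$ be the fraction of atoms with momentum above $p$. Fix a smooth monotone step $\chi$, equal to $0$ below $1$ and to $1$ above $2$. The momentum filter $\Pi$ with symbol $\chi(\Lambda p/k)-\chi(2p/\Lambda k)$ selects the band $k/\Lambda<p<\Lambda k$, and

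$$
N_{\rm b}(t)=\int_{r>kt/\Lambda}|\Pi\psi|^2\,d^3r
$$

counts the atoms in this band that have moved ballistically away from the center.

**Theorem 2 (burst or hotspot).** *Given $b,\beta>0$, $\theta\in\mathbb R$, and $0<\delta<1$, there is a $\Lambda\ge2$, depending only on these numbers, with the following property. Let $u_*\in L^2$ satisfy Eqs. (4) and (5), let $u$ solve Eq. (3) on $[0,T]$, and suppose that*

$$
k\|u(0)-u_*\|^2\le\frac1\Lambda,\qquad \epsilon k^2\le\frac1\Lambda,\qquad \frac{\Lambda}{k^2}\le T\le\frac{\ell^2}{\Lambda}. \tag{9}
$$

*Then at least one of the following holds.*

*(a) There is a burst:*

$$
N_{\rm b}(T)\ge\frac{1}{\Lambda|\alpha|k}. \tag{10}
$$

*(b) There is a hotspot: $\int_0^{1/k^2}\!\int_{\delta/k}^{1/(\delta k)}|u-u_{\rm h}|^2\,dr\,dt\le\delta/k^3$, and*

$$
\Delta N(t)+N_{>k/\delta}(t)\ge(1-\delta)\frac{4\pi\gamma}{|\alpha|}\sqrt t\qquad\text{at } t=1/k^2. \tag{11}
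$$

The first two conditions in Eq. (9) say that the length $1/k$ lies within the tail, well outside the dissipation radius $r_{\rm d}\propto\eta^{1/2}/|\alpha|$. Statement (b) does not involve $T$. If it fails, the burst is therefore present throughout the time window, long after the formation time $1/k^2$. In case (b), the atoms drawn into the hotspot have either recombined or reached momenta far above $k$.

The theorem is not a consequence of the tail's momentum distribution alone. The conjugate state $\bar u_*$ has the same density and momentum distribution, but for $\eta=0$ it starts a time-reversed collapse, which expands with finite kinetic energy and loses nothing. The inward current of the tail is what forbids such a rebound.

The proof (Secs. II–V) follows the strategy of classifying nonradiating solutions, known from wave equations [18]. If there is no burst, the rescaled wave has a limit that coincides with $u_{\rm h}$ both initially and in the far field. A two-time uniqueness argument, modeled on Ref. [19], shows that the two coincide everywhere. Theorem 1 then fixes the number of missing atoms.

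Theorem 2 applies to any initial state whose loss-free evolution is a weak collapse. Fix $k\ge\Lambda/\ell$ and count time from an instant $t_0<t_{\rm s}$ at which the loss-free solution obeys the first condition in Eq. (9) strictly. On $[0,t_0]$ that solution is regular, so the solution of Eq. (1) converges to it as $\eta\to0$, by standard perturbation theory [20]. The theorem thus applies for all sufficiently small $\eta$.

The bounds (10) and (11) then exceed Eq. (2) by a factor $\propto1/(kr_{\rm d})$, which diverges as $\eta\to0$. Their exponent is optimal, since Eq. (S6) gives $\Delta N+N_{>k}\le C/(|\alpha|k)$ at $t=1/k^2$.

In particular, suppose that the aftermath remains weak, in the sense that $\Delta N\to0$ as $\eta\to0$, as extrapolated in Ref. [14], and that $N_{>p}\le B_0/(|\alpha|p)$ uniformly. Choosing $\delta$ with $B_0\delta<4\pi\gamma(1-\delta)$ excludes (b). Then (a), with $k=\Lambda p$, gives

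$$
\liminf_{\eta\to0}N_{>p}(t)\ge\frac{1}{\Lambda^2|\alpha|p} \tag{12}
$$

for every fixed $0<t-t_{\rm s}<\ell^2/\Lambda$ and all large $p$. Vanishing recombination loss then comes with a lasting $p^{-4}$ momentum tail, in this integrated sense.

In experimental units, $\alpha=8\pi aN_0/L$ and time is measured in units of $2mL^2/\hbar$, for $N_0$ atoms of mass $m$ in a cloud of size $L$. The burst at wavenumber $k$ then contains at least $1/(8\pi\Lambda|a|k)$ atoms, and the hotspot draws in $(\gamma/2|a|)\sqrt{\hbar t/2m}$ atoms. Neither number contains $N_0$, $L$, or the recombination rate.

There is no conflict with simulations in a hard-wall box, where ejected atoms still count toward $N$. In a trap of finite depth they would escape, which suggests a floor in the measured loss, although our proof does not include a trap. Note also that $\Lambda$ comes from a compactness argument and is not explicit, and that we do not derive the empirical finite-$\eta$ scaling of Ref. [14].

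In conclusion, a weak collapse cannot be followed by a quiet re-expansion. At each scale it produces either a burst or one universal hotspot, and both obey scaling laws that survive the limit of vanishing recombination. It remains open which outcome a given ratio $\kappa/\eta$ selects, and whether the alternative persists without spherical symmetry. Momentum-resolved measurements could address both questions.

---

# Supplemental Material

We write $P=i\partial_t+\partial_r^2$ and $\langle u,v\rangle=\int u\bar v\,dr$. In $L^qL^p$ the first exponent refers to time. The loss

$$
\mathcal L(t)=2\epsilon\int_0^t\!\!\int|u|^6r^{-4}\,dr\,dt'=\frac{|\alpha|\,\Delta N}{4\pi}
$$

makes $\|u\|^2+\mathcal L$ constant. Momentum filters act on the odd extension of $u$.

## I. The Hotspot Profile

Set $f=y^{-i\beta}h$ and $E=y^{-2i\beta}e^{-iy^2/4}$. Equation (6) becomes $(Eh')'=E\mathcal N(h)/y^2$, with $\mathcal N(h)=(\beta^2-i\beta-|h|^2)h$. We solve it in the form

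$$
h=b-\int_y^\infty h'\,dz,\qquad h'=-\frac1E\int_y^\infty E\,\mathcal N(h)\frac{dz}{z^2}.
$$

Since $E'=-i(y/2+2\beta/y)E$, one integration by parts bounds the last integral by $Cy^{-3}+C\int_y^\infty|h'|z^{-3}dz$ for $|h|\le2b$. The same bound holds for differences, with the first term multiplied by $\sup_{z\ge y}|h_1-h_2|$. For large $Y$ the map is therefore a contraction on a ball of the norm $\sup_{y\ge Y}y^3|h'|$. This gives $h=b+O(y^{-2})$, $h'=O(y^{-3})$, and $G=\beta b^2/y+O(y^{-3})$.

With $s=\ln y$, Eq. (6) reads

$$
f_{ss}-\Big(1+\frac{iy^2}{2}\Big)f_s+\Big(\frac{\beta y^2}2+\rho\Big)f=0 .
$$

The function $\mathcal E=|f_s|^2+\rho^2/2+\beta y^2\rho/2$ obeys $\mathcal E_s=2|f_s|^2+\beta y^2\rho\ge0$. So the solution extends to all $y>0$. As $s\to-\infty$, $f$ and its first three $s$-derivatives stay bounded, and $|f_s|^2$ is integrable. Hence $f_s\to0$ and $f_{ss}\to0$, and the equation gives $\rho\to0$. This is all that was used to prove $G(0)>0$.

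For the logarithmic law, consider the autonomous system for $(f,f_s,y^2)$ in the time $-s$. Its origin has eigenvalues $0,-1,-2$, and its center manifold is $y=0$, $f_s=\rho f+O(|f|^4)$. Nonzero solutions on this manifold obey $\rho_s\sim2\rho^2$, so $\rho\sim1/(2|s|)$. Our solution approaches a solution on the manifold exponentially fast [21]. If that solution were zero, ours would lie on the stable manifold, so that $f,f_s=O(y^{3/4})$ and $G=-\mathrm{Im}(\bar ff_s)/y\to0$. This contradicts $G(0)>0$.

## II. A Two-Time Green Function

For $0<|\tau|\le1$ and $\zeta\in\mathbb C$, define the Faddeev-type kernel

$$
K_\zeta(\tau,x)=\frac1{2\pi i}\int_\infty^\zeta e^{ix\xi-i\tau\xi^2}d\xi .
$$

The path comes from infinity along the ray of argument $3\pi/4$ if $\tau>0$, and $\pi/4$ if $\tau<0$. The kernel is entire in $\zeta$.

Write $\zeta=\xi_0+i\lambda$ with $\lambda\ge0$. The path can be turned into a horizontal ray, to the left of $\zeta$ for $\tau>0$ and to the right for $\tau<0$. There the modulus of the integrand is $e^{-\lambda x+2\tau\lambda\,\mathrm{Re}\,\xi}$, which is nonincreasing away from $\zeta$. Van der Corput's lemma and direct integration give

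$$
|K_\zeta|\le C\min\big(|\tau|^{-1/2},(\lambda|\tau|)^{-1}\big)\,e^{-\lambda x+2\lambda|\xi_0|}. \tag{S1}
$$

On the diagonal ray $\xi=\zeta+\mu(\mp1+i)$ we have $2\tau\,\mathrm{Re}\,\xi\,\mathrm{Im}\,\xi\le2\lambda|\xi_0|+\xi_0^2/2$. Hence, for $0<d\le1$, $x\ge d$, and $j\le2$,

$$
|\partial_x^jK_\zeta|\le Cd^{-3}(1+|\zeta|)^2e^{-\lambda x+2\lambda|\xi_0|+\xi_0^2/2}. \tag{S2}
$$

Let $h$ be defined on $[0,T]\times\mathbb R$ with $T\le1$, let $\zeta$ be real, and put $D=-i\partial_x$. Using Duhamel's formula forward in time for momenta below $\zeta$, and backward for those above, gives

$$
h(t)=e^{it\partial^2}1_{D<\zeta}h(0)+e^{i(t-T)\partial^2}1_{D>\zeta}h(T)+K_\zeta*Ph, \tag{S3}
$$

where $*$ is space-time convolution.

We use the 1D Strichartz and local smoothing estimates [22]: $e^{it\partial^2}$ maps $L^2$ into $L^4L^\infty$, $L^6L^6$, and $L^2H^{1/2}_{\rm loc}$. By duality and the Christ–Kiselev lemma, convolution with $K_0$ maps each of $L^1L^2$, $L^{4/3}L^1$, and $L^{6/5}L^{6/5}$ into $L^4L^\infty\cap L^2H^{1/2}_{\rm loc}$.

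## III. Estimates Away from the Center

**Lemma 1.** *Let $v\in H^2$ vanish for $r\le1$, with $|v|\le Br^{1/8}$ and $\|v''\|\le B$. Let $u$ solve Eq. (3) with $\epsilon\le1$, and set $w=u-v$.*

*(i) If $\|w\|^2+\mathcal L\le M$ on $[0,T]$, then $w$ is bounded in $L^4L^\infty(r>r_0)$ and in $L^2H^{1/2}(I)$, for every $r_0>0$ and compact $I\subset(0,\infty)$. The bounds depend only on $B,M,r_0,I,\theta$, and an upper bound for $T$.*

*(ii) There is a $t_B>0$, depending only on $B$ and $\theta$, such that $\|w(0)\|\le B$ implies $\|w\|^2+\mathcal L\le B^2+1$ for $t\le t_B$.*

*Proof.* (i) It suffices to treat $r_0\le1$ and time intervals of a fixed small length $\tau$. Let $S(\sigma)$ be the norm of $w$ in $L^4L^\infty(r>\sigma)$, which is finite because $w$ is continuous in $H^1$. Take $r_0/2\le\sigma<\sigma+2d\le r_0$ and a cutoff $\chi_1$ that rises from $0$ to $1$ on $[\sigma,\sigma+d]$. Then

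$$
P(\chi_1w)=\chi_1[F(u)-v'']+2(\chi_1'w)_r-\chi_1''w . \tag{S4}
$$

The first source is bounded pointwise by the sum of three terms:

- $|v''|+4|v|^3/r^2$, whose norm in $L^1L^2$ is at most $C$;
- $4|w|^3/r^2$, whose norm in $L^{4/3}L^1$ is at most $C\tau^{1/2}MS(\sigma)$;
- $C\epsilon|u|^5/r^4$, whose norm in $L^{6/5}L^{6/5}$ is at most $C\epsilon^{1/6}M^{5/6}$.

Apply Eq. (S3) with $\zeta=0$. For $r>\sigma+2d$, Eq. (S2) bounds the contribution of the last two terms of Eq. (S4), and its derivative, by $Cd^{-5}$. Thus

$$
S(\sigma+2d)\le Cd^{-5}+C\tau^{1/2}S(\sigma),
$$

with $C$ independent of $d$. Choose $\tau$ so that $C\tau^{1/2}\le2^{-6}$, and iterate along $\sigma_j=r_0(1+2^{-j})/2$. The resulting series converges and bounds $S(r_0)$. The same decomposition then gives the $H^{1/2}$ bound.

(ii) Since $\|u\|^2+\mathcal L$ is constant,

$$
\frac{d}{dt}\big(\|w\|^2+\mathcal L\big)=-2\,\mathrm{Re}\langle u_t,v\rangle=2\,\mathrm{Im}\big[\langle w,v''\rangle-\langle F(u),v\rangle\big]. \tag{S5}
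$$

While $\|w\|^2+\mathcal L\le B^2+1$ and $t\le1$, part (i) applies. The time integral of the right side is then at most $C(t+t^{3/4}+t^{1/6})$. The last two terms come from $\iint|w|^3|v|/r^2$ and from Hölder's inequality for the quintic term. A continuity argument finishes the proof. ∎

Equation (3) is invariant under $u(t,r)\to u(R^2t,Rr)$, $\epsilon\to\epsilon/R^2$. For $1\le R\le\ell$, let $j_R$ be a standard mollifier supported in $[-R,R]$, and put

$$
v_R=\chi(r/R)\,\big[b\,r^{-i\beta}+j_R*g\big].
$$

Equation (5) gives $|v_R|\le C(r/R)^{1/8}$, $\|v_R''\|\le CR^{-3/2}$, and $\|u_*-v_R\|^2\le CR$, where $C$ depends only on $b$ and $\beta$. If $\epsilon\le1$ and $\|u(0)-u_*\|\le1$, the rescaled Lemma 1 therefore gives, on $0\le t\le t_BR^2$,

$$
\|u-v_R\|^2+\mathcal L\le CR,\qquad \|u-v_R\|_{L^4L^\infty(r>R)}\le CR^{1/2}. \tag{S6}
$$

## IV. Uniqueness from Two Times

**Lemma 2.** *Let $Pw=Vw$ for $0<s<1$ and $x>0$, where $s$ is time and $V$ is complex. Suppose that for every $x_0>0$ we have $w\in L^1L^\infty(x>x_0)$ and $\nu(x_0)\equiv\|V\|_{L^\infty L^1(x>x_0)}<\infty$, with $\nu(x_0)\to0$ as $x_0\to\infty$. If $w(s)\to0$ in distributions as $s\to0$ and as $s\to1$, then $w=0$.*

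*Proof.* Take $x_0>0$, $0<d\le1$, and a cutoff $\chi_1$ that rises on $[x_0,x_0+d]$. Extended by zero in time, $\chi_1w$ solves

$$
P(\chi_1w)=H\equiv\chi_1Vw+2(\chi_1'w)_x-\chi_1''w .
$$

It vanishes for both $s<0$ and $s>1$. Taking the Fourier transform in $x$, we obtain for every real $\zeta$

$$
\tilde H(\zeta)\equiv\iint He^{-i\zeta x+i\zeta^2s}\,dx\,ds=0,\qquad \chi_1w=K_\zeta*H .
$$

We first prove exponential decay. Averaging over $\zeta$ gives $\chi_1w=\mathcal K*H$, with $\mathcal K=\pi^{-1/2}\int e^{-\zeta^2}K_\zeta\,d\zeta$. Shift this contour to $\mathrm{Im}\,\zeta=\lambda>0$ when $x>0$. Equations (S1) and (S2) give

$$
|\mathcal K|\le C_\lambda|\tau|^{-1/2}e^{-\lambda\max(x,0)},\qquad |\mathcal K|+|\partial_x\mathcal K|\le C_{\lambda,d}\,e^{-\lambda x}\quad(x\ge d).
$$

The bounded weight $\omega=\min(e^{\lambda x},n)$ satisfies $\omega(x)\le\omega(x')e^{\lambda\max(x-x',0)}$. By Young's inequality in time, the finite norm $Y=\|\omega w\|_{L^1L^\infty(x>x_0+2d)}$ obeys

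$$
Y\le4C_\lambda\nu(x_0)Y+C',
$$

with $C'$ independent of $n$. Choose $x_0$ so large that $4C_\lambda\nu(x_0)\le1/2$, and let $n\to\infty$. It follows that $e^{\lambda x}w\in L^1L^\infty(x>x_0)$ for every $\lambda$, and hence also for every $x_0>0$.

Now let $x_0$ be arbitrary. By this decay, $\tilde H$ is entire, so it vanishes identically. Since $\partial_\zeta(K_\zeta*H)=(2\pi i)^{-1}e^{i\zeta x-i\zeta^2s}\tilde H(\zeta)$, we have $\chi_1w=K_{i\lambda}*H$. For $\lambda\ge2$, the minimum in Eq. (S1) has time integral at most $C\ln\lambda/\lambda$. So $Y=\|e^{\lambda x}w\|_{L^1L^\infty(x>x_0+2d)}$ obeys

$$
Y\le C\frac{\ln\lambda}{\lambda}\,Y+C\lambda^2e^{\lambda(x_0+2d)},
$$

with $C$ independent of $\lambda$. Letting $\lambda\to\infty$ gives $w=0$ for $x>x_0+2d$. Both $x_0$ and $d$ can be taken arbitrarily small. ∎

## V. Proof of Theorem 2

Suppose that for every integer $\Lambda=n\ge2$ there is a solution that satisfies Eq. (9) and violates both (a) and (b). Rescale it to $k=1$ and remove the constant phase $k^{i\beta}$. We obtain solutions $u_n$ on $[0,T_n]$ with

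$$
\epsilon_n\le\frac1n,\quad\|u_n(0)-u_{*n}\|^2\le\frac1n,\quad n\le T_n\le\frac{\ell_n^2}{n},\quad\|\Pi u_n(T_n)\|^2_{L^2(r>T_n/n)}\le\frac1n . \tag{S7}
$$

We show that (b) holds along a subsequence, which is a contradiction.

**The limit.** Fix $R\ge1$. Since $\ell_n\to\infty$, Eq. (5) shows that $v_{R,n}$ converges locally uniformly to $v_R^\infty=\chi(r/R)\,br^{-i\beta}$. It also shows that $v_{R,n}''$ and $u_n(0)-v_{R,n}$ converge in $L^2$.

By Eq. (S6) and Lemma 1(i), on each finite time interval $u_n$ is locally bounded in $L^\infty L^2$, $L^4L^\infty$, and $L^2H^{1/2}$, and $\partial_tu_n$ is locally bounded in $L^{6/5}H^{-2}$. By the Aubin–Lions and Arzelà–Ascoli theorems, a subsequence converges to a weakly continuous function $U$. The convergence is strong in $L^p_{\rm loc}([0,\infty)\times(0,\infty))$ for $p<6$, and weak at every time.

The quintic term is $O(\epsilon_n^{1/6})$ in $L^{6/5}_{\rm loc}$. Hence $PU=-|U|^2U/r^2$ for $r>0$, with $U(0)=br^{-i\beta}$. The limit inherits the $L^2$ and $L^4L^\infty$ bounds, with $v_R^\infty$ in place of $v_R$.

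**The far field.** For $\phi\in C_c^\infty(0,\infty)$, define the outgoing wave packet

$$
\varphi(t,r)=(1+t)^{-1/2}\exp\Big[\frac{ir^2}{4(1+t)}\Big]\,\phi\Big(\frac r{1+t}\Big).
$$

It is supported where $r$ is comparable to $1+t$, and $|P\varphi|\le C(1+t)^{-5/2}$. Also

$$
\frac{d}{dt}\langle u_n,\varphi\rangle=i\langle u_n,P\varphi\rangle-i\langle F(u_n),\varphi\rangle .
$$

For large $t$, integrate this over $[t,2t]\cap[0,T_n]$ and use Eq. (S6) with $R=\sqrt{2t/t_B}$. This $R$ is at most $\ell_n$ for large $n$, and $|v_R|\le Ct^{1/16}$ on the support of $\varphi$. The contributions are bounded as follows:

- the linear term by $Ct^{-3/2}(t^{17/16}+t^{3/4})$;
- the cubic term by $Ct^{-5/2}(t^{35/16}+t^{3/2})$;
- the quintic term by $C\mathcal L^{5/6}\big(\iint|\varphi|^6r^{-4}\big)^{1/6}\le Ct^{-5/12}$.

Summing over dyadic intervals gives

$$
\big|\langle u_n,\varphi\rangle(t)-\langle u_n,\varphi\rangle(T_n)\big|\le Ct^{-1/4}.
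$$

At time $T_n$, write $\langle u_n,\varphi\rangle=\langle\Pi u_n,\varphi\rangle+\langle u_n,(1-\Pi)\varphi\rangle$. The first term tends to zero by Eq. (S7). For the second, the Fourier transform of $\varphi(T_n)$ has stationary points only for momenta in $\frac12\mathrm{supp}\,\phi$, and $\Pi=1$ near this set for large $n$. Nonstationary phase therefore gives $\|(1+|r|)(1-\Pi)\varphi\|_{L^2(\mathbb R)}=O(nT_n^{-j})$ for every $j$. With Eq. (S6) and $T_n\ge n$, the second term also tends to zero.

Thus $\langle U,\varphi\rangle=O(t^{-1/4})$. Since $|\partial_ru_{\rm h}|\le C/r$ on the support of $\varphi$, one integration by parts gives $\langle u_{\rm h},\varphi\rangle=O(t^{-1/2})$.

**Identification of the limit.** Set $W=U-u_{\rm h}$. The hotspot is bounded, and $|u_{\rm h}-br^{-i\beta}|\le Ct/r^2$. Together with Eq. (S6) and Lemma 1(i), this gives, for every $x_0>0$,

$$
\|W(t)\|^2\le C(1+\sqrt t),\qquad\int_0^t\|W(t')\|_{L^\infty(r>x_0(1+t'))}\,dt'\le C_{x_0}(1+t). \tag{S8}
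$$

Moreover, $|PW|\le C(1+|W|^2)|W|/r^2$. Apply the lens transformation

$$
W=(1+t)^{-1/2}\exp\Big[\frac{ir^2}{4(1+t)}\Big]\tilde W(s,x),\qquad s=\frac t{1+t},\quad x=\frac r{1+t}.
$$

It gives $P\tilde W=V\tilde W$ with $|V|\le C(1+|W|^2)/x^2$. The first bound in Eq. (S8) shows that $\nu(x_0)\le C(x_0^{-1}+x_0^{-2})$. The second shows that

$$
\int_0^1\|\tilde W\|_{L^\infty(x>x_0)}\,ds=\int_0^\infty(1+t)^{-3/2}\|W\|_{L^\infty(r>x_0(1+t))}\,dt<\infty .
$$

Finally, $\langle\tilde W(s),\phi\rangle=\langle W,\varphi\rangle(t)$. This tends to zero as $s\to0$, because $W(0)=0$, and as $s\to1$, by the far-field estimate. Lemma 2 gives $U=u_{\rm h}$. The first inequality in (b) therefore holds for large $n$.

**The missing atoms.** Fix $R\ge1$ with $t_BR^2\ge1$. Write $v_n=v_{R,n}$, $v=v_R^\infty$, $w_n=u_n-v_n$, and $w=u_{\rm h}-v$. Integrate Eq. (S5) over $0\le t\le1$.

On the right side, the term $\langle w_n,v_n''\rangle$ pairs a weakly convergent sequence with a strongly convergent one. The cubic term converges locally, and its part in $r>X$ is $O(X^{-1/2})$ uniformly in $n$. The quintic term is $O(\epsilon_n^{1/6})$. So the right side converges to the same expression for $u_{\rm h}$ and $v$, which by Eq. (7) equals

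$$
-2\,\mathrm{Re}\langle u_{\rm h}(1)-u_{\rm h}(0),v\rangle=\|w(1)\|^2-\|w(0)\|^2+\gamma .
$$

Now $w_n(0)\to w(0)$ strongly, and $e_n=w_n(1)-w(1)\to0$ weakly in $L^2$. Hence

$$
\mathcal L_n(1)+\|e_n\|^2\to\gamma . \tag{S9}
$$

Let $Q$ project onto momenta below $1/\delta$, and put $\chi_X=\chi(r/X)$. The operator $Q(1-\chi_X)$ is compact, so $Q(1-\chi_X)e_n\to0$.

For the remaining part, apply Duhamel's formula to Eq. (S4) with the cutoff $\chi_X$. The operator $Q$ maps $L^1$, $L^{6/5}$, and $H^{-1}$ boundedly into $L^2$. The commutator terms are $O(1/X)$. The initial value and the other sources tend to zero when $n\to\infty$ and then $X\to\infty$. Thus $Q\chi_Xw_n(1)$ tends to zero in this double limit, and so $Qe_n\to0$ in $L^2$.

Finally, $u_n(1)=v_n+w(1)+e_n$. The function $(1-Q)[v_n+w(1)]$ converges strongly because $v_n''$ does, so it is asymptotically orthogonal to $e_n$. Therefore $\|(1-Q)u_n(1)\|^2\ge\|e_n\|^2-o(1)$, and Eq. (S9) gives

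$$
\liminf_{n\to\infty}\Big[\mathcal L_n(1)+\|(1-Q)u_n(1)\|^2\Big]\ge\gamma .
$$

Multiplying by $4\pi/(|\alpha|k)$ yields Eq. (11) for large $n$. So (b) holds along the subsequence, which is the desired contradiction. ∎
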